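\documentclass{article}

\usepackage[sort]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\MRC}{MRC}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fo}{\mathcal{F}^{(0)}}
\newcommand{\tU}{\widetilde{\Upsilon}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fl}{\lfloor nu\rfloor}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A necessary and sufficient condition on endogenous observation times in pre-averaging covariance estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the endogenous sampling schemes under which pre-averaging covariance estimators obey their standard central limit theorem. The condition is that the quadratic variation of time over windows of order $\sqrt n$ observations is asymptotically minimal. It is sufficient without any continuity of the drift or the volatility. For non-degenerate volatility it is also necessary for the functional limit theorem to hold for all weight functions. Uniformly square-integrable noise suffices for finite-dimensional convergence, while functional convergence has the sharp tail exponent $8/3$. We also construct a scheme for which time endogeneity produces an asymptotic bias at the optimal rate.
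\end{abstract}

\section{Introduction}

High-frequency prices are usually modeled as noisy observations of a semimartingale, and the quadratic covariation of that semimartingale is a basic measure of risk. The observation times are irregular and differ between assets. They may also be \textit{endogenous}, that is, dependent on the prices themselves.

Several estimators attain the optimal rate $n^{-1/4}$ in the presence of noise, among them the multi-scale estimator of \citet{Z2006}, the realized kernel of \citet{BNHLS2008} and the pre-averaging estimator of \citet{JLMPV2009}. We study the multivariate version of the last one, the \textit{modulated realized covariance} (MRC) of \citet{CKP2010}. The model is
\begin{equation}\label{model}
Y_t=X_t+\epsilon_t,\qquad X_t=X_0+\int_0^ta_s\dd s+\int_0^t\sigma_s\dd W_s,
\end{equation}
where $X$ is $d$-dimensional, $W$ is a Wiener process, and the noise $\epsilon$ is conditionally centered and serially independent. The target is $[X,X]_t=\int_0^t\Sigma_s\dd s$ for $t\in[0,T]$, where $\Sigma=\sigma\sigma^*$.

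Without noise, time endogeneity can bias the limit law of the realized volatility \citep{Fu2010,LMRZZ2014}. In contrast, \citet[Theorem 3.1]{Koike2017} proved that it has no effect on the limit law of the MRC estimator under the following conditions. The conditional mean of each duration, multiplied by $n$, converges uniformly and at a polynomial rate to a process $G$. The longest duration is $o_p(n^{-\xi})$ for every $\xi<1$. The drift, the volatility, the noise covariance and $G$ are H\"older continuous in mean square. The noise has moments of an order greater than four. This leaves two questions:
\begin{enumerate}[noitemsep,label=(\alph*)]
\item \textit{For exactly which observation times does this limit theorem hold?}
\item \textit{How much regularity of the price and of the noise does it need?}
\end{enumerate}

The related results known to us give sufficient conditions. \citet{LZZ2013} obtain a possibly biased limit at rates slower than $n^{-1/4}$, assuming that certain third and fourth order functionals of the latent returns converge. \citet{BM2014} express the variance of the multi-scale estimator through a \textit{long-run variation of time}, and they cover endogenous times under further assumptions when the volatility is a continuous It\^o semimartingale. \citet{Koike2016} includes jumps, again under assumptions on conditional durations, and \citet{JLZ2019} also allow serially dependent noise. We do not treat jumps or serially dependent noise.

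Our answer to (a) involves no conditional expectation. Let $(T_p)$ be the synchronized observation times, and suppose that their number up to time $t$ is asymptotically $n\int_0^tG_s^{-1}\dd s$. The condition is
\begin{equation}\label{intro:T}
\frac{n}{m^2}\sum_p(T_{p+m}\wedge T-T_p\wedge T)^2\to^p\int_0^TG_s\dd s\qquad\text{for }m=\lceil c\sqrt n\rceil\text{ and every }c>0.
\end{equation}
The right side is the smallest limit that the left side can have. We prove that \eqref{intro:T} implies the central limit theorem for arbitrary stopping times. Conversely, if the volatility is non-degenerate and the functional limit theorem holds for all weight functions, then \eqref{intro:T} holds. The converse is the more delicate part, because the sampling rule may react to past returns and the variance is then no longer a function of the durations alone.

Regarding (b), the drift and the volatility need only have bounded paths. For i.i.d.\ noise, a finite variance gives finite-dimensional convergence, and functional convergence holds exactly when $x^{8/3}P(|\epsilon|>x)\to0$.

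Section \ref{setting} recalls the estimator and Section \ref{main} states the results. Section \ref{discussion} compares \eqref{intro:T} with the earlier assumption, verifies it in examples, and shows what can happen when it fails. Section \ref{proofs} contains the proofs.

\subsection*{General notation}

An asterisk denotes transposition, $\|\cdot\|$ is the Euclidean or Frobenius norm, and Greek superscripts index components. For a function $f$ on $\RR$, $\|f\|_r$ is its $L^r$ norm and $\|f\|_+^2=\int_0^\infty f(x)^2\dd x$. We write $\mathbb{D}_T^{d\times d}$ for the Skorokhod space of $d\times d$ matrix-valued functions on $[0,T]$. Empty sums are zero.

\section{The setting}\label{setting}

We use the framework of \citet{Koike2017}. The process $X$ is defined on a stochastic basis $\mathcal{B}^{(0)}=(\Omega^{(0)},\Fo,(\Fo_t),P^{(0)})$ satisfying the usual conditions. The component $Y^\alpha$ is observed at times $\tau^\alpha_p$ attached to a common grid $(T_p)$. All these times depend on $n$.
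\begin{enumerate}[label={[H]}]
\item $(T_p)_{p\geq0}$ and $(\tau^\alpha_p)_{p\geq0}$, $\alpha=1,\dots,d$, are sequences of finite $(\Fo_t)$-stopping times such that $T_p\uparrow\infty$, $\tau^\alpha_0\leq T_0$, and $T_{p-1}<\tau^\alpha_p\leq T_p$ for $p\geq1$.
\end{enumerate}
Refresh times with next-tick interpolation are the standard example. We put $T_p=0$ for $p<0$, and write $N_t=\max\{p:T_p\leq t\}$ and $N=N_T$.

The noise is described by a progressively measurable family of centered probability laws $Q_t(\omega^{(0)},\dd z)$ on $\RR^d$, with covariance matrices $\Upsilon_t$. It is defined on an extension of $\mathcal{B}^{(0)}$. Given $\Fo$, its values at distinct observation times are independent, and $\epsilon_t$ has law $Q_t$. Hence the vectors $e_p=(\epsilon^\alpha_{\tau^\alpha_p})_{\alpha\leq d}$, $0\leq p\leq N$, are conditionally independent and centered, with covariance matrices
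\[
\Gamma_p^{\alpha\beta}=\Upsilon^{\alpha\beta}_{\tau^\alpha_p}1_{\{\tau^\alpha_p=\tau^\beta_p\}}.
\]
We set $e_p=0$ and $\Gamma_p=0$ for $p\notin\{0,\dots,N\}$.

Take integers $k=k_n$ with $k/\sqrt n\to\theta\in(0,\infty)$, and a weight function $g$ on $\RR$ as follows.
\begin{enumerate}[label={[W]}]
\item $g$ is continuous, not identically zero, and piecewise $C^1$ with a piecewise Lipschitz derivative (finitely many pieces). Moreover, $|g(x)|+|g'(x)|=O(|x|^{-r})$ as $|x|\to\infty$ for every $r>0$.
\end{enumerate}
Write $g_p=g(p/k)$, $\psi_1=\|g'\|_2^2$ and $\psi_2=\|g\|_2^2$. For a process $V$ let $v_p=(V^\alpha_{\tau^\alpha_p})_{\alpha\leq d}$ and $\Delta_pV=v_p-v_{p-1}$. The end points are averaged, or \textit{jittered}: put $\widetilde v_p=v_p$ for $k\leq p\leq N-k$, and
\[
\widetilde v_{k-1}=\frac1k\sum_{p=0}^{k-1}v_p,\qquad
\widetilde v_{N-k+1}=\frac1k\sum_{p=N-k+1}^{N}v_p,\qquad
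\widetilde V_i=\sum_{p=k}^{N-k+1}g_{p-i}(\widetilde v_p-\widetilde v_{p-1}).
\]
This requires $N\geq2k$, which will hold with probability tending to one. The estimator is
\[
\widetilde{\MRC}[Y]^n_t=\frac1{\psi_2k}\sum_{i=k}^{N_t-k+1}\widetilde Y_i\widetilde Y_i^*-\frac{\psi_1}{2\psi_2k^2}[Y,Y]^n_t,\qquad
[Y,Y]^n_t=\sum_{p=1}^{N_t}\Delta_pY(\Delta_pY)^*,
\]
and its error is denoted by $\Err_t=\widetilde{\MRC}[Y]^n_t-[X,X]_t$.

\section{Main result}\label{main}

\subsection{Conditions}

The following conditions concern the price and the noise.
\begin{enumerate}[leftmargin=3.5em]
\item[{[B1]}] $a$ and $\sigma$ are progressively measurable, and their paths are a.s.\ bounded on $[0,T]$.
\item[{[B2]}] $\sup_{t\leq T}\int\|z\|^21_{\{\|z\|>x\}}Q_t(\dd z)\to0$ a.s.\ as $x\to\infty$.
\item[{[B2$'$]}] $x^{8/3}\sup_{t\leq T}Q_t(\|z\|>x)\to0$ a.s.\ as $x\to\infty$.
\end{enumerate}
Condition [B2$'$] implies [B2]. The next condition defines the two processes that enter the asymptotic variance.
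\begin{enumerate}[leftmargin=3.5em]
\item[{[B3]}] (i) There is a positive progressively measurable process $G$ with $\int_0^T(G_s+G_s^{-1})\dd s<\infty$ a.s.\ such that
\[
N_t/n\to^pA_t:=\int_0^tG_s^{-1}\dd s\qquad\text{for every }t\leq T.
\]
We denote by $\vartheta:[0,A_T]\to[0,T]$ the inverse function of $A$.

(ii) There is a progressively measurable process $\tU$ with bounded paths such that, for every $c>0$ and $m=\lceil c\sqrt n\rceil$,
\[
\int_0^{A_T}\Big\|\frac1m\sum_{j=1}^m\Gamma_{\fl+j}-\tU_{\vartheta(u)}\Big\|\dd u\to^p0.
\]
\end{enumerate}

\begin{rmk}\label{rmk:B3}
Suppose that $\Upsilon$ is c\`adl\`ag, and that the sampling is synchronous or $\Upsilon$ is diagonal. Then (ii) follows from (i) by bounded convergence, with $\tU=\Upsilon$. In particular, for $d=1$ and i.i.d.\ noise, [B3] is just the law of large numbers for the number of observations.
\end{rmk}

Finally, define
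\[
S_t(m)=\frac1m\sum_{p\in\ZZ}(T_{p+m}\wedge t-T_p\wedge t)^2.
\]
This is the quadratic variation of time of \citet{MZ2006}, averaged over the $m$ subgrids of step $m$. It is also a triangularly weighted version of the long-run variation of time of \citet{BM2014}. Condition \eqref{intro:T} reads as follows.
\begin{enumerate}[leftmargin=3.5em]
\item[{[T]}] $(n/m)S_T(m)\to^p\int_0^TG_s\dd s$ for every $c>0$, where $m=\lceil c\sqrt n\rceil$.
\end{enumerate}

\begin{rmk}
Condition [T] does not refer to $X$, the filtration, $g$ or $\theta$. Under [B3](i) it is equivalent to a local law of large numbers: the function $u\mapsto(n/m)(T_{\fl+m}\wedge T-T_{\fl}\wedge T)$ converges to $G_{\vartheta(u)}1_{[0,A_T]}(u)$ in $L^2(\dd u)$, in probability. See Lemma \ref{clock}.
\end{rmk}

\subsection{Result}

We write $\to^{d_s}$ for $\Fo$-stable convergence in law. Let $\phi_{u,v}(y)=\int u(x-y)v(x)\dd x$ and
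\[
\Phi_{22}=\int_0^\infty\phi_{g,g}^2,\qquad\Phi_{12}=\int_0^\infty\phi_{g,g}\phi_{g',g'},\qquad\Phi_{11}=\int_0^\infty\phi_{g',g'}^2.
\]
For $d\times d$ matrices $B,C$ put $(B\odot C)^{\alpha\beta\alpha'\beta'}=B^{\alpha\alpha'}C^{\beta\beta'}+B^{\alpha\beta'}C^{\beta\alpha'}$. Let $\mathcal W$ be a continuous $d\times d$ matrix-valued process on an extension of $\mathcal{B}^{(0)}$ which, given $\Fo$, is centered Gaussian with independent increments. Its conditional covariances $E[\mathcal W^{\alpha\beta}_t\mathcal W^{\alpha'\beta'}_t|\Fo]$ are the entries of
\begin{equation}\label{avar}
\frac2{\psi_2^2}\int_0^t\Big[\theta\Phi_{22}G_s\,\Sigma_s\odot\Sigma_s+\frac{\Phi_{12}}\theta\big(\Sigma_s\odot\tU_s+\tU_s\odot\Sigma_s\big)+\frac{\Phi_{11}}{\theta^3G_s}\tU_s\odot\tU_s\Big]\dd s.
\end{equation}
This is the limit process of \citet[Theorem 3.1]{Koike2017}.

\begin{theorem}[Sufficiency]\label{thm:suff}
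Assume {\normalfont[H], [W], [B1], [B2], [B3]} and {\normalfont[T]}. Then the finite-dimensional distributions of $n^{1/4}\Err$ converge stably to those of $\mathcal W$. If {\normalfont[B2$'$]} also holds, then
\begin{equation}\label{CLT}
n^{1/4}\big(\widetilde{\MRC}[Y]^n-[X,X]\big)\to^{d_s}\mathcal W\qquad\text{in }\mathbb{D}_T^{d\times d}.
\end{equation}
\end{theorem}

\begin{theorem}[Characterization]\label{thm:nec}
Assume {\normalfont[H], [B1], [B2$'$], [B3]}, and $\inf_{t\leq T}\Sigma^{\alpha\alpha}_t>0$ a.s.\ for some $\alpha$. Then \eqref{CLT} holds for every $g$ satisfying {\normalfont[W]} if and only if {\normalfont[T]} holds.
\end{theorem}

Second moments of the noise are needed even to write \eqref{avar}. The tail condition for functional convergence cannot be weakened either.

\begin{prop}\label{prop:tail}
Let $d=1$, and let $Q_t=Q$ be a non-random law with finite variance. Assume {\normalfont[H], [B1]} and {\normalfont[B3]}. If \eqref{CLT} holds for one $g$ satisfying {\normalfont[W]}, then $x^{8/3}Q(|z|>x)\to0$.
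\end{prop}

\begin{rmk}
(i) No rate for the longest duration is assumed. Condition [T] forces it to be $o_p(n^{-1/4})$, and this is optimal: deleting from an equidistant grid all points in an interval of length $o(n^{-1/4})$ preserves [T].

\noindent(ii) The converse uses the whole family of weight functions, although Schwartz functions are enough. We do not claim that \eqref{CLT} for a single $g$ implies [T].
\end{rmk}

\section{Discussion of the condition on observation times}\label{discussion}

\subsection{Connection with conditional durations}

\begin{prop}\label{prop:koike}
Assume {\normalfont[H]} and {\normalfont[B3](i)} with $G$ c\`adl\`ag. Let $3/4<\xi<1$ and $\eta<\xi-1/2$. Suppose that $\max_p(T_p\wedge T-T_{p-1}\wedge T)=o_p(n^{-\xi})$ and that
\[
E[n(T_{p+1}-T_p)|\Fo_{T_p}]=G_{T_p}+o_p(1)
\]
uniformly over $0\leq p\leq N$, apart from $O_p(n^\eta)$ indices. Then {\normalfont[T]} holds. If moreover $P(\tau^\alpha_{p+1}=\tau^\beta_{p+1}|\Fo_{T_p})=\chi^{\alpha\beta}_{T_p}+o_p(1)$ in the same sense, with $\chi$ and $\Upsilon$ c\`adl\`ag, then {\normalfont[B3](ii)} holds with $\tU^{\alpha\beta}=\Upsilon^{\alpha\beta}\chi^{\alpha\beta}$.
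\end{prop}

In \citet{Koike2017}, these hypotheses are contained in conditions [A3]--[A4] and in Lemma 6.1, which states [B3](i).\footnote{We list [B3](i) as a hypothesis because conditional means alone do not determine it. The independent durations $n^{-1}+nB_p$, with $B_p$ Bernoulli of mean $n^{-2}$, have mean $2/n$, yet $N_t/n\to^pt$. We read [A4] as excluding such cases.} Thus Theorem \ref{thm:suff} includes the main theorem of that paper.

\subsection{Stationary durations}

The next result allows any dependence between the durations and $X$ that is compatible with [H].

\begin{prop}\label{prop:ergodic}
Assume {\normalfont[H]} with $T_0=0$. Let $\lambda$ be a positive progressively measurable process such that $\lambda$ and $1/\lambda$ have locally bounded paths. Suppose that $\mathsf D_p=n\int_{T_{p-1}}^{T_p}\lambda_s\dd s$, $p\geq1$, is a stationary ergodic sequence of mean one whose law does not depend on $n$. Then {\normalfont[B3](i)} holds with $G=1/\lambda$, and
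\begin{enumerate}[noitemsep,label={\normalfont(\alph*)}]
\item {\normalfont[T]} holds if $E[\mathsf D_1^2]<\infty$;
\item for i.i.d.\ $\mathsf D_p$, {\normalfont[T]} holds if and only if $x^{4/3}P(\mathsf D_1>x)\to0$.
\end{enumerate}
\end{prop}

Part (a) covers stationary ergodic autoregressive conditional duration models with fixed parameters and finite variance. Their conditional durations keep fluctuating, so Proposition \ref{prop:koike} does not apply. Taking $d=1$ and $\lambda$ proportional to $\Sigma$, it also covers the successive times at which $\int\sigma\dd W$ moves by $-b_1/\sqrt n$ or $b_2/\sqrt n$, where $b_1,b_2>0$. Here the volatility need only be bounded and bounded away from zero.

\subsection{When the condition fails}

The scale $\sqrt n$ in [T] cannot be replaced by any larger one, even if all durations are of order $1/n$.

\begin{prop}\label{prop:bias}
Let $d=1$, $X=W$ and $g(x)=e^{-|x|}$, and let the noise be i.i.d.\ Gaussian. There are stopping times with
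\[
\frac2{3n}\leq T_{p+1}-T_p\leq\frac2n,\qquad\Big|T_p-\frac pn\Big|\leq\frac kn\qquad(p\geq0)
\]
such that $n^{1/4}\Err\to^{d_s}bW+vW'$. Here $b<0$ and $v$ are constants, and $W'$ is a Wiener process independent of $\Fo$.
\end{prop}

For this scheme $G=1$, and $(n/m)S_T(m)\to T$ whenever $m/\sqrt n\to\infty$ and $m/n\to0$. The term $bW$ is a bias of the type found by \citet{Fu2010} and \citet{LZZ2013}. It can be removed by discarding observations. More generally, [T] can be enforced for schemes that have no limiting behavior at all.

\begin{prop}\label{prop:thin}
Assume {\normalfont[H]}, and suppose that for a constant $B>0$,
\[
\delta_n:=\sup_{-1\leq p<q}\big(T_q\wedge T-T_p\wedge T-B(q-p)/n\big)_+=o_p(n^{-1/2}).
\]
Put $T'_0=T_0$ and $T'_p=\min\{T_i:T_i>T'_{p-1},\ T_i\geq Bp/n\}$. Then the stopping times $T'_p$ satisfy {\normalfont[B3](i)} and {\normalfont[T]} with $G=B$.
\end{prop}

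In the situations of Remark \ref{rmk:B3}, Theorem \ref{thm:suff} therefore applies to the thinned data.

\section{Proofs}\label{proofs}

We write $E_0$ for the conditional expectation given $\Fo$, and $x\lesssim y$ if $x\leq Cy$ with $C$ independent of $n$ and of the running indices. In conditional estimates for the noise, $C$ may be a finite $\Fo$-measurable variable. If $x_{n,\varepsilon}$ depends on a small parameter $\varepsilon$, then $x_{n,\varepsilon}=O_p(\varepsilon^r)$ means that $\sup_\varepsilon\limsup_nP(|x_{n,\varepsilon}|>y\varepsilon^r)\to0$ as $y\to\infty$.

\subsection{Asymptotic behavior of the observation times}

For $s>0$ let $\nu_s=p$ if $T_{p-1}<s\leq T_p$. Define $\nu^\alpha_s$ in the same way from $(\tau^\alpha_p)$, with $\tau^\alpha_{-1}=0$. These processes are predictable, and $\nu^\alpha_s-\nu_s\in\{0,1\}$. Put
\[
J^m_p=(T_p\wedge T,T_{p+m}\wedge T],\qquad R_t=\max_p(T_{p+k}\wedge t-T_p\wedge t).
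\]
A point $s\in(0,T]$ lies in $J^m_p$ exactly when $\nu_s-m\leq p<\nu_s$. Hence
\begin{equation}\label{cover}
\int_0^T=\frac1m\sum_{p\in\ZZ}\int_{J^m_p},\qquad
S_t(m)=\int_0^t\!\!\int_0^t\Big(1-\frac{|\nu_s-\nu_r|}m\Big)_+\dd r\,\dd s.
\end{equation}
So $S_t(m)$ is nondecreasing in $m$. The Schwarz inequality gives $S_t(lm)\leq lS_t(m)$ for integers $l\geq1$, and therefore
\begin{equation}\label{scales}
S_t(m)\leq S_t(k)\leq(2k/m)S_t(m)\qquad(m\leq k).
\end{equation}

For a bounded measurable function $b$ on $[0,T]$, define two functions of $u\in\RR$ by
\[
\Pi_mb(u)=\frac nm\int_{J^m_{\fl}}b_s\dd s,\qquad\Pi b(u)=(bG)_{\vartheta(u)}1_{[0,A_T]}(u).
\]
Both maps are contractions in $L^1$. Moreover, $\|\Pi_m1\|_2^2=(n/m)S_T(m)$ and $\|\Pi b\|_2^2=\int_0^Tb_s^2G_s\dd s$.

\begin{lem}\label{clock}
Assume {\normalfont[B3](i)} and let $m=\lceil c\sqrt n\rceil$. Let $b^0$ be a positive measurable process whose paths are bounded and bounded away from zero. Suppose that $(\|\Pi_mb^0\|_2-\|\Pi b^0\|_2)_+\to^p0$ on some event. Then $\|\Pi_mb-\Pi b\|_2\to^p0$ on that event, for every measurable process $b$ with bounded paths.
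\end{lem}

\begin{proof}
By passing to subsequences we may argue pathwise. By monotonicity, $\nu_s/n\to A_s$ uniformly. So both end points of $J^m_{\fl}$ tend to $\vartheta(u)$ uniformly, where $\vartheta$ is extended by $0$ and $T$. By bounded convergence, for every interval $I$,
\[
\int_I\Pi_mb^0\to\int_0^Tb^0_s1_{\{A_s\in I\}}\dd s=\int_I\Pi b^0.
\]
Together with the bound on the norms, this gives weak and then strong convergence of $\Pi_mb^0$ in $L^2$.

If $b=\varphi b^0$ with $\varphi$ continuous, then $|\Pi_mb-(\varphi\circ\vartheta)\Pi_mb^0|\leq o(1)\Pi_mb^0$, so $\Pi_mb\to\Pi b$ in $L^1$. Such $b$ are dense in $L^1$, and the contraction property extends this convergence to all $b$. Finally $|\Pi_mb|\leq\sup|b/b^0|\,\Pi_mb^0$. So the functions $(\Pi_mb)^2$ are uniformly integrable, with supports in a common bounded set, and the convergence holds in $L^2$.
\end{proof}

It follows that [B3](i) and [T] imply
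\begin{equation}\label{tight}
N=O_p(n),\qquad S_T(k)=O_p(n^{-1/2}),\qquad R_T=o_p(n^{-1/4}).
\end{equation}
Only the last claim needs comment. Take $c=3\theta$. For large $n$, each $J^k_q$ is contained in $J^m_p$ for at least $k$ consecutive values of $p$. Thus $(k/n)(n/m)^2R_T^2$ is at most the integral of $(\Pi_m1)^2$ over some interval of length $k/n$. This tends to zero by Lemma \ref{clock}.

The next lemma needs no adaptedness, which is why it is useful for endogenous times.

\begin{lem}\label{pairing}
Let $\xi_n,\xi,\eta_n,\eta$ be random elements of $L^2(\RR)$. Suppose that $\|\xi_n\|_2=O_p(1)$, that $\int_I\xi_n\to^p\int_I\xi$ for every bounded interval $I$, and that $\|\eta_n-\eta\|_2\to^p0$. Then $\int\xi_n\eta_n\to^p\int\xi\eta$.
\end{lem}

\begin{proof}
The claim is clear if $\eta_n=\eta$ is a random step function on a fixed finite partition. The general case follows from the Schwarz inequality, on approximating $\eta$ by its averages over dyadic intervals.
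\end{proof}

\subsection{Proof of Theorem \ref{thm:suff}}

\subsubsection{Outline of the proof}

Replacing $a$ and $\sigma$ by $a1_{\{\|a\|\leq j\}}$ and $\sigma1_{\{\|\sigma\|\leq j\}}$ changes nothing on an event whose probability tends to one as $j\to\infty$. So we assume in this subsection that $a$ and $\sigma$ are bounded. The three propositions below then hold under [B1] as well.

Let $M=\int\sigma\dd W$ and $K=\phi_{g,g}/\psi_2$. The function $K$ is even and $C^2$, with $K(0)=1$ and $K''=-\phi_{g',g'}/\psi_2$. The functions $K,K',K''$ decay faster than any power. Since $K'(0)=0$, integration by parts gives
\begin{equation}\label{Phis}
\psi_2^2\|K\|_+^2=\Phi_{22},\qquad\psi_2^2\|K'\|_+^2=\Phi_{12},\qquad\psi_2^2\|K''\|_+^2=\Phi_{11}.
\end{equation}
Put $w(x)=(1+|x|)^{-2}$, $w_h=w(h/k)$, $\nabla g_i=g_{i+1}-g_i$, and
\[
\kappa_0(h)=\frac1{\psi_2k}\sum_{i\in\ZZ}g_ig_{i+h},\quad
\kappa_1(h)=\frac1{\psi_2}\sum_{i\in\ZZ}g_i\nabla g_{i+h},\quad
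\kappa_2(h)=\frac k{\psi_2}\sum_{i\in\ZZ}\nabla g_i\nabla g_{i+h}.
\]
By [W], $k\nabla g_i-g'=O(1/k)$ on $[i/k,(i+1)/k]$ for all but boundedly many $i$. Comparing sums with integrals, and using the decay of $g$ and $g'$, we get
\begin{equation}\label{riemann}
|\kappa_0(h)-K(\tfrac hk)|+|\kappa_1(h)-K'(\tfrac hk)|+|\kappa_2(h)+K''(\tfrac hk)|\lesssim k^{-1}\wedge w_h^2\leq k^{-1/2}w_h.
\end{equation}
For a bounded function $f$ and $q\in\ZZ$, set
\[
F^f_q(t)=\int_0^tf\Big(\frac{q-\nu_r}k\Big)\dd M_r,\qquad C^f_s=F^f_{\nu_s}(s).
\]
The process $C^f$ is predictable and depends only on the restriction of $f$ to $[0,\infty)$. The leading terms of the error are
\[
L_t=\int_0^tC^K_s\,\dd X_s^*,\qquad Z_t=\frac1k\sum_{q=0}^{N_t}(U_qe_q^*+e_qU_q^*),
\]
where
\[
U_q=V_q-D_q,\qquad V_q=\frac1k\sum_{p<q}\kappa_2(q-p)e_p,\qquad D_q=F^{K'}_q(T).
\]
This decomposition reflects the known relation between pre-averaging and realized kernels \citep{JLMPV2009,CKP2010}, which also underlies the martingale approximation of \citet{Koike2017}.

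\begin{prop}\label{reduction}
Assume {\normalfont[H], [W], [B1], [B2]} and \eqref{tight}. Then $\Err_t=L_t+L_t^*+Z_t+o_p(n^{-1/4})$ for every $t\leq T$. Under {\normalfont[B2$'$]} this holds uniformly in $t$.
\end{prop}

\begin{prop}\label{noise}
Assume {\normalfont[H], [W], [B1], [B2], [B3]} and \eqref{tight}. The conditional law of $n^{1/4}Z$ given $\Fo$ converges weakly on $\mathbb{D}^{d\times d}_T$, in probability. The limit is the law of a continuous centered Gaussian process with independent increments, whose covariance consists of the terms of \eqref{avar} that contain $\tU$.
\end{prop}

\begin{prop}\label{signal}
Assume {\normalfont[H], [W], [B1], [B3](i)} and {\normalfont[T]}. Then $n^{1/4}(L+L^*)$ converges stably in $\mathbb{D}^{d\times d}_T$ to a continuous process which, given $\Fo$, is centered Gaussian with independent increments. Its covariance is the first term of \eqref{avar}.
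\end{prop}

Since $L$ is $\Fo$-measurable, the last two propositions give joint stable convergence to conditionally independent limits. Theorem \ref{thm:suff} then follows from Proposition \ref{reduction}. For the converse it will be important that Propositions \ref{reduction} and \ref{noise} do not use [T].

\subsubsection{Moment estimates}

Let $\rho\leq T$ be a stopping time. In estimates up to $\rho$, the intervals $J^m_p$ are intersected with $[0,\rho]$, and we write $F^\sharp=\sup_{s\leq\rho}\|F(s)\|$ and $\ell_q=\int_0^\rho w_{q-\nu_s}\dd s$. Since $\ell_q\lesssim\sum_jw(j)|J^k_{q+jk}|$, the Minkowski inequality gives
\begin{equation}\label{ell}
\sum_q\ell_q^2\lesssim kS_\rho(k).
\end{equation}
For any nonnegative variables $y_p$, the Schwarz inequality gives
\begin{equation}\label{CS}
E\Big[\frac1m\sum_p|J^m_p|y_p\Big]\leq E[S_\rho(m)]^{1/2}\Big(\frac1m\sum_pE[y_p^2]\Big)^{1/2}.
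\end{equation}
We convert expectations into bounds in probability by the Lenglart inequality \citep[I.3.30]{JS}. Let $\Xi,\Theta$ be continuous adapted nondecreasing processes starting at zero, with $E[\Xi_{\rho'}]\leq E[\Theta_{\rho'}]$ for all stopping times $\rho'\leq\rho$. Then $P(\Xi_\rho\geq x)\leq y/x+P(\Theta_\rho\geq y)$ for $x,y>0$.

\begin{lem}\label{moments}
The following statements hold with constants independent of $\rho$ and of the integers $1\leq m\leq k$, which may be arbitrary here.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item Let $F_q=\int H^q\dd M$, where $H^q$ is predictable and $|H^q_r|\leq\eta w_{q-\nu_r}$. Then
\[
E[(F_q^\sharp)^4]\lesssim\eta^4E[\ell_q^2],\qquad E\int_0^\rho\|F_{\nu_s}(s)\|^2\dd s\lesssim\eta^2k^{1/2}E[S_\rho(k)].
\]
\item If $f\in C^1(\RR)$ and $\|f\|_w:=\sup(|f|+|f'|)/w<\infty$, then
\begin{gather}
E\Big[\frac1m\sum_p\int_{J^m_p}\|C^f_s-F^f_p(T_p)\|^2\dd s\Big]\lesssim\|f\|_w^2E[S_\rho(m)],\label{slow}\\
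E\int_0^\rho\|C^f_s\|^2\dd s\lesssim\|f\|_w^2E[S_\rho(k)].\label{upper}
\end{gather}
\item Suppose also that $d=1$, $f(0)=1$, and $\Sigma$ is bounded below on $[0,\rho)$ by a positive constant. There are $C$ and $k_0$, depending only on an upper bound for $\|f\|_w$ and the bounds for $\Sigma$, such that
\begin{equation}\label{lower}
E[S_\rho(k)]\leq C\,E\int_0^\rho(C^f_s)^2\Sigma_s\dd s\qquad(k\geq k_0).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first bound is the Burkholder--Davis--Gundy (BDG) inequality. For the second, use \eqref{cover} and \eqref{CS} with $m=k$ and $y_p=\max_{p<q\leq p+k}(F_q^\sharp)^2$. By \eqref{ell},
\[
\frac1k\sum_pE[y_p^2]\leq\sum_qE[(F_q^\sharp)^4]\lesssim\eta^4kE[S_\rho(k)].
\]

(b) For $s\in J^m_p$ let $r_p(s)=C^f_s-F^f_p(T_p)-f(0)(M_s-M_{T_p})$. Then
\[
r_p(s)=\sum_{q=p}^{\nu_s-1}(F^f_{q+1}-F^f_q)(s)+\int_{T_p}^s\Big\{f\Big(\frac{p-\nu_r}k\Big)-f(0)\Big\}\dd M_r.
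\]
The $m$ possible terms of the sum have integrands of order $\|f\|_wk^{-1}w_{p-\nu_r}$. The last integrand is of order $\|f\|_w(m/k)w_{p-\nu_r}$ on $J^m_p$. So the Minkowski and BDG inequalities give
\[
E\Big[\sup_{s\in J^m_p}\|r_p(s)\|^4\Big]\lesssim\|f\|_w^4(m/k)^4E[\ell_p^2].
\]
By \eqref{CS}, \eqref{ell} and \eqref{scales},
\begin{equation}\label{remainder}
E\Big[\frac1m\sum_p\int_{J^m_p}\|r_p(s)\|^2\dd s\Big]\lesssim\|f\|_w^2\frac mkE[S_\rho(m)].
\end{equation}
The same expression with $M_s-M_{T_p}$ in place of $r_p(s)$ is $\lesssim E[S_\rho(m)]$, by \eqref{CS} and BDG. This proves \eqref{slow}. For \eqref{upper}, take $m=k$ in \eqref{slow}, and use \eqref{CS} and (a) with $y_p=((F^f_p)^\sharp)^2$.

(c) Let $x=F^f_p(T_p\wedge\rho)$, and let $\mu$ be the increment of $M$ over $J^m_p$. Since $E[x^3\mu]=0$, It\^o's formula gives
\[
6E\int_{J^m_p}(x+M_s-M_{T_p})^2\Sigma_s\dd s=E[\mu^2(\mu^2+4x\mu+6x^2)]\geq\tfrac13E[\mu^4].
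\]
This is a form of the kurtosis--skewness inequality, which \citet{Fu2011} used to bound discretization errors from below. By the Doob and BDG inequalities, $E[\mu^4]\gtrsim E[|J^m_p|^2]$. Summing over $p$ and using \eqref{remainder}, we find constants $C_1,C_2>0$ with
\[
E\int_0^\rho(C^f_s)^2\Sigma_s\dd s\geq(C_1-C_2m/k)E[S_\rho(m)].
\]
Take $m=\lfloor\delta k\rfloor$ for a small fixed $\delta$, and apply \eqref{scales}.
\end{proof}

\begin{lem}\label{weak}
Assume {\normalfont[B3](i)} and \eqref{tight}. Let $f$ be continuous outside the origin, with $|f|\lesssim w$, and put $\mathbb F_n(u)=n^{1/4}F^f_{\fl}(T)$. Then $\|\mathbb F_n\|_2+\|\mathbb F_n\|_4=O_p(1)$, and for every bounded interval $I$,
\[
\int_I\mathbb F_n\to^p0,\qquad\int_I\mathbb F_n\mathbb F_n^*\to^p\theta\|f\|_2^2\int_I\Pi\Sigma.
\]
\end{lem}

\begin{proof}
The It\^o isometry gives $E[\|\mathbb F_n\|_2^2]\lesssim1$. Take $\rho=T$. Lemma \ref{moments}(a), \eqref{ell} and the Lenglart inequality give $\|\mathbb F_n\|_4^4\leq\sum_q((F^f_q)^\sharp)^4=O_p(1)$.

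Let $\lambda_q=n|I\cap[q/n,(q+1)/n)|\in[0,1]$. Then $\int_I\mathbb F_n=n^{-3/4}\sum_q\lambda_qF^f_q(T)$ is a stochastic integral whose integrand is $O(n^{-1/4})$. Next, by It\^o's formula, $\int_I\mathbb F_n\mathbb F_n^*$ equals
\[
\int_0^Tn^{-1/2}\sum_q\lambda_qf\Big(\frac{q-\nu_s}k\Big)^2\Sigma_s\dd s
\]
plus the terminal value of a continuous local martingale. The displayed term tends to $\theta\|f\|_2^2\int_0^T1_{\{A_s\in I\}}\Sigma_s\dd s$ by bounded convergence. By the Schwarz inequality, the bracket of the local martingale is at most a constant times
\[
\frac1n\int_0^T\Big(\sum_qw_{q-\nu_s}(F^f_q)^\sharp\Big)^2\dd s\lesssim\frac kn\sum_q\ell_q((F^f_q)^\sharp)^2=O_p(n^{-1/2}).\qedhere
\]
\end{proof}

\subsubsection{Proof of Proposition \ref{reduction}}

\textit{Step 1: end effects.} For $i\in\ZZ$ put
\[
\overline X^\alpha_i(t)=\int_0^tg_{\nu^\alpha_s-i}\dd X^\alpha_s,\qquad\overline e_i(t)=-\sum_{p=0}^{N_t}\nabla g_{p-i}e_p.
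\]
We claim that the first term of the estimator may be replaced by
\begin{equation}\label{ideal}
\frac1{\psi_2k}\sum_{i\in\ZZ}\big\{\overline X_i(t)\overline X_i(t)^*+\overline X_i(T)\overline e_i(t)^*+\overline e_i(t)\overline X_i(T)^*+\overline e_i(t)\overline e_i(t)^*\big\}.
\end{equation}

Let $o_p'=\sup_{s\in J^k_p}\|X_s-X_{T_p}\|$ and $\varpi=\max_po_p'$. Any $J^k_p$ is covered by two adjacent intervals from each of the $k$ subgrids, so $\varpi^6\lesssim k^{-1}\sum_p(o'_p)^6$. Up to a stopping time $\rho$, the expectation of this sum is $\lesssim E[R_\rho S_\rho(k)]$ by BDG. Hence $\varpi=o_p(n^{-1/8})$. Let $\mathring e_0$ and $\mathring e_T$ be the averages of the first and the last $k$ noise vectors. They are $O_p(k^{-1/2})$, so $\varpi':=\varpi+\|\mathring e_0\|+\|\mathring e_T\|=o_p(n^{-1/8})$. Also put
\[
\zeta_i=\sum_{j\in\ZZ}\frac{\zeta_{ij}}{w(j)},\qquad\zeta_{ij}=\max_{l\leq k}\Big\|\sum_{h=jk+1}^{jk+l}\nabla g_he_{i+h}\Big\|.
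\]
For every time interval $I\subset(0,T]$ and every interval $\mathcal P$ of integers,
\begin{equation}\label{pieces}
\Big|\int_Ig_{\nu^\alpha_s-i}\dd X^\alpha_s\Big|\lesssim\varpi\sup_{s\in I}w_{\nu_s-i},\qquad
\Big\|\sum_{p\in\mathcal P}\nabla g_{p-i}e_p\Big\|\lesssim\zeta_i\sup_{p\in\mathcal P}w_{p-i}.
\end{equation}
The second bound follows from the definition of $\zeta_i$. For the first, sum by parts on each $I\cap J^k_{i+jk}$, where the supremum and the total variation of the integrand are $O(w(j)^2)$.

Summation by parts also gives
\begin{equation}\label{epstilde}
\widetilde\epsilon_i=-\sum_{p=k}^{N-k}\nabla g_{p-i}e_p+g_{N-k+1-i}\mathring e_T-g_{k-i}\mathring e_0,
\end{equation}
and the two jittered returns of $X$ are $O(\varpi)$. By \eqref{pieces}, all of $\widetilde X_i$, $\widetilde\epsilon_i$, $\overline X_i(\cdot)$ and $\overline e_i(\cdot)$ are $O(\varpi'+\zeta_i)$. The following quantities are even $O((\varpi'+\zeta_i)(w_i+w_{N_t-i}))$:
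\begin{itemize}[noitemsep]
\item $\widetilde X_i-\overline X_i(t)$, $\widetilde X_i-\overline X_i(T)$ and $\widetilde\epsilon_i-\overline e_i(t)$, for $k\leq i\leq N_t-k+1$;
\item $\overline X_i(t)$ and $\overline e_i(t)$, for all other $i$.
\end{itemize}
So the replacement costs $O(\varpi'^2+\mathbb B_t)$, where $\mathbb B_t=k^{-1}\sum_i\zeta_i^2(w_i+w_{N_t-i})$. The Doob inequality gives $E_0[\zeta_{ij}^2]\lesssim w(j)^4/k$. Hence $E_0[\zeta_i^2]\lesssim1/k$, and $\mathbb B_t=O_p(n^{-1/2})$ for each $t$.

Now assume [B2$'$]. A union bound gives $\max_p\|e_p\|=o_p(n^{3/8})$, so we may truncate the $e_p$ at the level $n^{3/8}$. Recentering them changes each $\zeta_i$ by $O(n^{-3/8})$. The new variables have conditional sixth moments $o(n^{5/4})$, uniformly in $p$. For them, the Doob and Rosenthal inequalities give
\[
E_0[\zeta_{ij}^6]\lesssim w(j)^{12}\{k^{-3}+k^{-5}o(n^{5/4})\}=w(j)^{12}o(n^{-5/4}).
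\]
For each $j$, at most $N+k+1$ of the $\zeta_{ij}$ are non-zero. By the H\"older and Minkowski inequalities, $\sup_t\mathbb B_t^3\lesssim k^{-1}\sum_i\zeta_i^6=o_p(n^{-3/4})$. This proves the claim uniformly in $t$.

\textit{Step 2: the noise terms.} The last term of \eqref{ideal} equals $k^{-2}\sum_{p,q\leq N_t}\kappa_2(q-p)e_pe_q^*$. Its off-diagonal part is the part of $Z$ that contains $V_q$. We have $\sum_{p\leq N}\|\Delta_pX\|^2=O_p(1)$ and $\sum_p\|e_p\|^2=O_p(n)$. The Doob inequality gives $\sup_t\|\sum_{p\leq N_t}e_pe_{p-1}^*\|=O_p(\sqrt n)$. Therefore, uniformly in $t$,
\[
[Y,Y]^n_t=2\sum_{p\leq N_t}e_pe_p^*+O(\|e_0\|^2+\|e_{N_t}\|^2)+O_p(\sqrt n).
\]
Since $\kappa_2(0)=\psi_1/\psi_2+O(1/k)$, the diagonal part cancels the bias correction up to $O(k^{-2}\|e_{N_t}\|^2)+O_p(n^{-1/2})$. This is $o_p(n^{-1/4})$ for each $t$, and uniformly under [B2$'$].

The second term of \eqref{ideal} is $-k^{-1}\sum_{q\leq N_t}\widehat D_qe_q^*$, where $\widehat D^\alpha_q=\int_0^T\kappa_1(q-\nu^\alpha_s)\dd X^\alpha_s$. We have $\sum_q\|\widehat D_q-D_q\|^2=O_p(1)$, by \eqref{ell} for the drift and by \eqref{riemann} and the It\^o isometry for the martingale part. So replacing $\widehat D_q$ by $D_q$ costs $O_p(1/k)$ uniformly in $t$, by the conditional Doob inequality. The third term is the transpose of the second. We have now accounted for $Z$.

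\textit{Step 3: the diffusion term.} By the product formula, the $(\alpha,\beta)$ entry of the first term of \eqref{ideal} is
\[
\int_0^t\kappa_0(\nu^\beta_s-\nu^\alpha_s)\Sigma^{\alpha\beta}_s\dd s+\int_0^t\widehat C^{\alpha\beta}_s\dd X^\beta_s+\int_0^t\widehat C^{\beta\alpha}_s\dd X^\alpha_s,
\]
where $\widehat C^{\alpha\beta}_s$ is $\int_0^s\kappa_0(q-\nu^\alpha_r)\dd X^\alpha_r$ evaluated at $q=\nu^\beta_s$. The first integral is $[X,X]^{\alpha\beta}_t+O(1/k)$. The drift contributes $O(\ell_{\nu_s})$ to $\widehat C^{\alpha\beta}_s$, and
\[
\int_0^T\ell_{\nu_s}^2\dd s\lesssim\frac1k\sum_p|J^k_p|\ell_p^2\lesssim R_TS_T(k)=o_p(n^{-1/2}).
\]
For the martingale part, apply Lemma \ref{moments}(a) to $H^q_r=\kappa_0(q+j-\nu^\alpha_r)-K((q-\nu_r)/k)$ for $j=0,1$. By \eqref{riemann} we may take $\eta\lesssim k^{-1/2}$. Altogether $\int_0^T|\widehat C^{\alpha\beta}_s-(C^K_s)^\alpha|^2\dd s=o_p(n^{-1/2})$. Hence the two stochastic integrals add up to $(L_t+L_t^*)^{\alpha\beta}+o_p(n^{-1/4})$, uniformly in $t$.\hfill$\Box$

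\subsubsection{Proof of Proposition \ref{noise}}

Given $\Fo$, the $D_q$ and $N_t$ are constants and $Z$ is a sum of martingale differences. The Doob inequality and the It\^o isometry give
\begin{equation}\label{Zbound}
E_0\Big[\sup_{t\leq T}\|Z_t\|^2\Big]\lesssim\frac1{k^2}\Big(\sum_q\|D_q\|^2+\frac{N+1}k\Big),\qquad E\Big[\sum_q\|D_q\|^2\Big]\lesssim k.
\end{equation}
Truncate the $e_p$ at the level $n^{1/8}$ and recenter them. By [B2], this changes them by $o(1)$ in conditional $L^2$, uniformly in $p$. Thus [B3](ii) is preserved, and the computation in \eqref{Zbound} shows that $Z$ changes by $o_p(n^{-1/4})$.

We may therefore assume $E_0[\|e_p\|^4]\lesssim n^{1/4}$, which implies $E_0[\|V_q\|^4]\lesssim1/n$. By Lemma \ref{weak}, $\sum_q\|D_q\|^4=O_p(1)$. This gives the Lyapunov condition
\[
\frac n{k^4}\sum_{q=0}^NE_0[\|U_q\|^4\|e_q\|^4]=O_p(n^{-3/4}).
\]

The predictable covariation of $n^{1/4}Z^{\alpha\beta}$ and $n^{1/4}Z^{\alpha'\beta'}$ is the sum of
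\[
\mathfrak V=\frac{\sqrt n}{k^2}\sum_{q=0}^{N_t}U^\alpha_qU^{\alpha'}_q\Gamma_q^{\beta\beta'}
\]
and the three terms obtained by exchanging $\alpha$ with $\beta$, $\alpha'$ with $\beta'$, or both. By conditional independence, entries of $V_q$ and $V_{q'}$ have conditional covariance $O(k^{-1}w_{q-q'})$. Entries of $V_qV_q^*$ and $V_{q'}V_{q'}^*$ have conditional covariance $O((k^{-2}+n^{1/4}k^{-3})w_{q-q'})$. So the conditional variance of $\mathfrak V$ is $\lesssim nk^{-4}(\sum_q\|D_q\|^2+(N+1)/k)\to^p0$.

It remains to find the limit of $E_0[\mathfrak V]=(n/k^2)\int(\xi_n+\xi'_n)\gamma_n$. Here, with $q=\fl$,
\[
\xi_n(u)=\sqrt nD^\alpha_qD^{\alpha'}_q,\qquad
\xi_n'(u)=\frac{\sqrt n}{k^2}\sum_{h\geq1}\kappa_2(h)^2\Gamma^{\alpha\alpha'}_{q-h},\qquad
\gamma_n(u)=\Gamma^{\beta\beta'}_q1_{\{q\leq N_t\}}.
\]
Let $m=\lceil c\sqrt n\rceil$ with $c$ small, and $\bar\gamma_n=m^{-1}\sum_{j=1}^m\gamma_n(\cdot+j/n)$. By [B3] and boundedness, $\bar\gamma_n\to^p\gamma:=\tU^{\beta\beta'}_\vartheta1_{[0,A_t]}$ in $L^1$ and $L^2$. In particular $\int_I\gamma_n\to^p\int_I\gamma$ for intervals $I$.

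For $j\leq m$, the It\^o isometry gives $E[\sum_q\|D_{q+j}-D_q\|^2]\lesssim m^2/k$. Hence $E[\|\xi_n(\cdot+j/n)-\xi_n\|_1]\lesssim m/k$, and so $\int\xi_n(\gamma_n-\bar\gamma_n)=O_p(c)$. Apply Lemmas \ref{pairing} and \ref{weak} to $\int\xi_n\bar\gamma_n$ and let $c\to0$. We obtain
\[
\int\xi_n\gamma_n\to^p2\theta\|K'\|_+^2\int_0^t\Sigma^{\alpha\alpha'}_s\tU^{\beta\beta'}_s\dd s.
\]

Next, $\xi'_n$ is the convolution of $u\mapsto\Gamma^{\alpha\alpha'}_{\fl}$ with a measure that concentrates at the origin and whose mass tends to $\theta^{-1}\|K''\|_+^2$. By \eqref{riemann}, shifting this measure by $j/n$ with $j\leq m$ changes it in total variation by an amount that vanishes as $n\to\infty$ and then $c\to0$. So we may replace $\Gamma^{\alpha\alpha'}$ by its moving average. Then [B3](ii) gives $\xi'_n\to^p\theta^{-1}\|K''\|_+^2\tU^{\alpha\alpha'}_\vartheta1_{[0,A_T]}$ in $L^2$, and Lemma \ref{pairing} applies to $\int\gamma_n\xi_n'$. Using \eqref{Phis}, we conclude that
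\[
\mathfrak V\to^p\frac1{\psi_2^2}\int_0^t\Big(\frac{2\Phi_{12}}\theta\Sigma^{\alpha\alpha'}_s+\frac{\Phi_{11}}{\theta^3G_s}\tU^{\alpha\alpha'}_s\Big)\tU^{\beta\beta'}_s\dd s.
\]
The four such terms add up to the asserted covariance. Every subsequence has a further subsequence along which the above $\Fo$-measurable quantities converge almost surely, for a dense set of $t$ containing $T$. Along it, the functional central limit theorem for martingale differences \citep[VIII.3.33]{JS} applies under the conditional law.\hfill$\Box$

\subsubsection{Proof of Proposition \ref{signal}}

We use the following case of Jacod's theorem \citep[IX.7.3]{JS}. Let $L^n$ be vectors of square-integrable stochastic integrals with respect to $W$. Suppose that $\langle L^n,W\rangle_t\to^p0$ and $\langle L^n\rangle_t\to^p\mathcal V_t$ for all $t$, with $\mathcal V$ continuous. Then $L^n$ converges stably to a continuous process which, given $\Fo$, is centered Gaussian with independent increments and covariance $\mathcal V$.

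Write $C=C^K$. We claim that for every bounded measurable process $b$,
\begin{equation}\label{twolimits}
n^{1/4}\int_0^TC_sb_s\dd s\to^p0,\qquad
\sqrt n\int_0^TC_sC_s^*b_s\dd s\to^p\theta\|K\|_+^2\int_0^T\Sigma_sb_sG_s\dd s.
\end{equation}
Let $m=\lceil c\sqrt n\rceil$ with $c<\theta$. Decompose both integrals by \eqref{cover}, and replace $C_s$ by $F^K_p(T_p)$ on $J^m_p$. Condition [T] gives $\sqrt nS_T(m)=O_p(c)$. So, by \eqref{slow}, \eqref{upper} and the Lenglart and Schwarz inequalities, the replacement changes both left sides by $O_p(\sqrt c)$.

If $J^m_p$ is not empty, then $F^K_p(T_p)=F^f_p(T)$ with $f=K1_{[0,\infty)}$. In the notation of Lemma \ref{weak}, the two expressions have therefore become
\[
\int\mathbb F_n\,\Pi_mb\qquad\text{and}\qquad\int\mathbb F_n\mathbb F_n^*\,\Pi_mb.
\]
By Lemma \ref{clock}, $\Pi_mb\to^p\Pi b$ in $L^2$. Lemmas \ref{pairing} and \ref{weak} give the limits $0$ and $\theta\|K\|_+^2\int\Pi\Sigma\,\Pi b$. Letting $c\to0$ proves \eqref{twolimits}.

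With $b=a^\beta1_{[0,t]}$, we see that the drift part of $n^{1/4}L_t$ tends to zero. The convergence is uniform in $t$, because the Schwarz inequality bounds its modulus of continuity by $O_p(1)|t-s|^{1/2}$. Taking for $b$ the entries of $\sigma1_{[0,t]}$ and $\Sigma1_{[0,t]}$ verifies the hypotheses of Jacod's theorem for the martingale part. The limiting covariance of $n^{1/4}L^{\alpha\beta}_t$ and $n^{1/4}L^{\alpha'\beta'}_t$ is $\theta\|K\|_+^2\int_0^t\Sigma^{\alpha\alpha'}_s\Sigma^{\beta\beta'}_sG_s\dd s$. Symmetrization and \eqref{Phis} finish the proof.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:nec}}

Sufficiency is Theorem \ref{thm:suff}. Suppose that \eqref{CLT} holds for every $g$. We use only the $(\alpha,\alpha)$ entry, so we may take $d=1$. For $j\geq1$ let
\[
\rho_j=T\wedge\inf\{t:|a_t|+\Sigma_t+1/\Sigma_t>j\},
\]
so that $P(\rho_j=T)\to1$. By the Girsanov theorem, an equivalent change of $P^{(0)}$ removes the drift on $[0,\rho_j]$. Such a change preserves our hypotheses, tightness, convergence in probability and stable convergence. Whenever $j$ is fixed, we may therefore assume that $L$ stopped at $\rho_j$ is a martingale. Lemma \ref{moments} applies to all stopping times $\rho\leq\rho_j$.

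We first derive \eqref{tight}, then identify the limit of the bracket of $L$, and finally extract [T] from it.

\subsubsection{The longest window}

We show that $R_T=o_p(n^{-1/4})$. Take a smooth $g$ supported in $[-1,0]$, and let $\Err'$ be the error for the weight function $g(\cdot+1)$. The $i$-th pre-average for the latter is $\widetilde Y_{i-k}$, and $\widetilde Y_i=0$ for $i\leq k$. Hence, for $k\leq q\leq N$,
\[
y_q:=\Err_{T_{q-k}}-\Err'_{T_q}=\int_{T_{q-k}}^{T_q}\Sigma_s\dd s+\frac{\psi_1}{2\psi_2k^2}\sum_{p=q-k+1}^q(\Delta_pY)^2.
\]
In particular $y_q\geq0$ and $\sum_qy_q=O_p(k)$. Comparing $y_q$ with its average over $\lfloor\delta n\rfloor$ neighboring indices, we get on $\{N-k\geq\delta n\}$
\[
n^{1/4}\max_qy_q\leq n^{1/4}\max_{|q-q'|\leq\delta n}|y_q-y_{q'}|+\delta^{-1}O_p(n^{-1/4}).
\]
The processes $n^{1/4}\Err$ and $n^{1/4}\Err'$ are C-tight, and $T_{\fl}\wedge T\to^p\vartheta(u)$ uniformly. So the first term on the right vanishes in probability as $n\to\infty$ and then $\delta\to0$. Thus $\max_qy_q=o_p(n^{-1/4})$.

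The estimator is constant on $[0,T_0)$ and on $[T_N,T]$. By C-tightness, the integrals of $\Sigma$ over these intervals are also $o_p(n^{-1/4})$. Since $\inf\Sigma>0$, the claim follows.

\subsubsection{Tightness of the quadratic variation of time}

Keep the same $g$. Fix $j$ and $\Lambda>0$, and let
\[
\rho=\rho_j\wedge\inf\{t:\sqrt nS_t(k)\geq\Lambda\}.
\]
Similarly to \citet[Lemma 4.1]{HJY2011}, define a new scheme by keeping the observations up to the first $T_p\geq\rho$ and continuing with durations $1/n$. Its quantities, marked by primes, satisfy
\[
N'\leq N+nT+1,\qquad R'_T\leq R_T+k/n,\qquad S'_T(k)\lesssim\Lambda n^{-1/2}+R_T^2+k/n.
\]
So Proposition \ref{reduction} applies to the new scheme. Because of the support of $g$, the estimator at time $t$ uses only observations made by time $t$. Thus $\Err$ and $L$ are unchanged on $[0,\rho]$, and
\[
2\sup_{t\leq\rho}|L_t|\leq\sup_{t\leq T}|\Err_t|+\sup_{t\leq T}|Z'_t|+o_p(n^{-1/4}).
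\]
The bound \eqref{Zbound} for $Z'$ does not depend on $\Lambda$. Hence $x_n=\sqrt n\sup_{t\leq\rho}L_t^2$ satisfies
\[
\lim_{x\to\infty}\sup_\Lambda\limsup_nP(x_n\geq x)=0.
\]
By the Lenglart inequality, the same holds for $x_n=\sqrt n\langle L\rangle_\rho$, and then by \eqref{lower} for $x_n=\sqrt nS_\rho(k)$. Taking $\Lambda=x$ shows that $\sqrt nS_{\rho_j}(k)=O_p(1)$. As $j$ is arbitrary, \eqref{tight} is proved.

\subsubsection{Convergence of the brackets}

Fix $j$ from now on, and define
\[
\mathfrak D_n(f)=\sqrt n\int_0^{\rho_j}(C^f_s)^2\Sigma_s\dd s,\qquad\mathfrak I=\int_0^{\rho_j}\Sigma_s^2G_s\dd s.
\]

\begin{lem}\label{brackets}
$\mathfrak D_n(f)\to^p\theta\|f\|_+^2\mathfrak I$ for every real even Schwartz function $f$.
\end{lem}

\begin{proof}
First let $f=K$ come from a weight function $g$. Propositions \ref{reduction} and \ref{noise} now apply. So $\Err=2L+Z+o_p(n^{-1/4})$ uniformly, and $n^{1/4}L$ is C-tight. Let $l$ be a finite linear combination of point evaluations, and let $v$ be the limiting conditional variance of $n^{1/4}l(Z)$. For bounded $\Fo$-measurable $\xi$, conditioning gives
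\[
E[\xi e^{\mathrm in^{1/4}l(\Err)}]=E[\xi e^{-v/2}e^{2\mathrm in^{1/4}l(L)}]+o(1).
\]
Replace $\xi$ by $\xi e^{v/2}1_{\{v\leq x\}}$, use \eqref{CLT}, and let $x\to\infty$. It follows that $n^{1/4}L$ converges stably to a continuous, conditionally Gaussian martingale with bracket $\theta\|K\|_+^2\int_0^t\Sigma_s^2G_s\dd s$.

Let $L^n=n^{1/4}L_{\cdot\wedge\rho_j}$, so that $\langle L^n\rangle_T=\mathfrak D_n(K)$. This is tight by \eqref{upper}. Let $s_{n,\delta}$ be the sum of squared increments of $L^n$ along a fixed partition of mesh $\delta$. The difference $s_{n,\delta}-\mathfrak D_n(K)$ is a stochastic integral whose bracket is at most $4\mathfrak D_n(K)\sup_{|t-s|\leq\delta}|L^n_t-L^n_s|^2$. So it vanishes in probability as $n\to\infty$ and then $\delta\to0$. By stable convergence, the same is true of $s_{n,\delta}-\theta\|K\|_+^2\mathfrak I$. This proves the lemma for $K$, and hence for $\phi_{g,g}$.

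Next suppose that the Fourier transform $\hat f$ has compact support. Define $f_1,f_2$ by $\hat f_2(y)=Be^{-y^2}$ and $f_1=f+f_2$. For large $B$, the transforms of $f_1$, $f_2$ and $f_1+f_2$ are positive, and their square roots are even Schwartz functions. So all three functions have the form $\phi_{g,g}$ with $g$ a real Schwartz function. The identity
\[
\mathfrak D_n(f)=2\mathfrak D_n(f_1)+2\mathfrak D_n(f_2)-\mathfrak D_n(f_1+f_2)
\]
proves the lemma for $f$. Such functions are dense among the even Schwartz functions for $\|\cdot\|_w$. Since $\mathfrak D_n^{1/2}$ is a seminorm, \eqref{upper} and the Lenglart inequality complete the proof.
\end{proof}

\subsubsection{Completion of the proof}

Let $h$ be smooth, even and compactly supported, and put
\[
\mathfrak B_n=\sqrt n\int_0^{\rho_j}\!\!\int_0^sh\Big(\frac{\nu_s-\nu_r}k\Big)^2\Sigma_r\Sigma_s\,\dd r\,\dd s.
\]
We claim that
\begin{equation}\label{Blimit}
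\mathfrak B_n\to^p\theta\|h\|_+^2\mathfrak I.
\end{equation}
For endogenous times, $\mathfrak D_n(h)$ is not a priori close to $\mathfrak B_n$. We therefore split $h$ into many narrow pieces, so that the squared returns average out whatever the sampling rule does.

Take a smooth even $\chi\geq0$ supported in $[-1,1]$ with $\sum_{i\in\ZZ}\chi(x-i)^2=1$. Then $\chi(0)=1$. Let $0<\varepsilon<1$ and $m=\lceil\varepsilon k\rceil$. Apply \eqref{lower} with $m$ in the role of $k$ and $f(x)=\chi(mx/(\varepsilon k))$. For large $n$ we have $1\leq m/(\varepsilon k)\leq2$, so the constant does not depend on $\varepsilon$. By Lemma \ref{brackets}, $\mathfrak D_n(\chi(\cdot/\varepsilon))\to^p\varepsilon\theta\|\chi\|_+^2\mathfrak I$. The Lenglart inequality therefore yields
\begin{equation}\label{smallscale}
\sqrt nS_{\rho_j}(m)=O_p(\varepsilon).
\end{equation}

Put $f_i(x)=h(x)\chi(x/\varepsilon-i)$ for $i\geq0$. Only $O(1/\varepsilon)$ of these functions are non-zero, and sums over $i$ are restricted to them. On $[0,\infty)$, each $f_i$ agrees with an even Schwartz function, and $\sum_if_i^2=h^2$. So $\sum_i\mathfrak D_n(f_i)\to^p\theta\|h\|_+^2\mathfrak I$. By It\^o's formula,
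\[
\sum_i\mathfrak D_n(f_i)-\mathfrak B_n=\sqrt n\int_0^{\rho_j}\Psi_{\nu_s}(s)\Sigma_s\dd s,\qquad
\Psi_q(t)=2\int_0^t\sum_iF^{f_i}_q(r)f_i\Big(\frac{q-\nu_r}k\Big)\dd M_r.
\]

Let $\rho\leq\rho_j$ be a stopping time, and let $\lambda_{qi}$ be the length of $\{r\leq\rho:|q-\nu_r-i\varepsilon k|\leq2m\}$. Then $\sum_q\lambda_{qi}^2\lesssim mS_\rho(m)$ for each $i$. Replacing $q$ by $q+1$ changes $f_i((q-\nu_r)/k)$ by $O(1/m)$. So BDG gives
\[
E[((F^{f_i}_q)^\sharp)^4]+m^4E[((F^{f_i}_{q+1}-F^{f_i}_q)^\sharp)^4]\lesssim E[\lambda_{qi}^2].
\]
At each time $r$, only boundedly many $i$ contribute to the integrands of $\Psi_q$ and $\Psi_{q+1}$. Hence $\langle\Psi_q\rangle_\rho\lesssim\sum_i((F^{f_i}_q)^\sharp)^2\lambda_{qi}$, and
\[
\langle\Psi_{q+1}-\Psi_q\rangle_\rho\lesssim\sum_i\big\{((F^{f_i}_{q+1}-F^{f_i}_q)^\sharp)^2+m^{-2}((F^{f_i}_q)^\sharp)^2\big\}\lambda_{qi}.
\]
The Doob and Schwarz inequalities now give
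\[
E[(\Psi_q^\sharp)^2]+m^2E[((\Psi_{q+1}-\Psi_q)^\sharp)^2]\lesssim\sum_iE[\lambda_{qi}^2].
\]
For $s\in J^m_p$ we have $|\Psi_{\nu_s}(s)|\leq y_p:=\Psi_p^\sharp+\sum_{q=p}^{p+m-1}(\Psi_{q+1}-\Psi_q)^\sharp$. The last display implies $m^{-1}\sum_pE[y_p^2]\lesssim\varepsilon^{-1}E[S_\rho(m)]$. By \eqref{cover} and \eqref{CS},
\[
E\int_0^\rho|\Psi_{\nu_s}(s)|\dd s\lesssim\varepsilon^{-1/2}E[S_\rho(m)],
\]
with a constant independent of $\varepsilon$. By \eqref{smallscale} and the Lenglart inequality, $\sum_i\mathfrak D_n(f_i)-\mathfrak B_n=O_p(\sqrt\varepsilon)$. Since $\mathfrak B_n$ does not depend on $\varepsilon$, this proves \eqref{Blimit}.

Finally, fix $c>0$ and let now $m=\lceil c\sqrt n\rceil$. Given $\delta>0$, choose $h$ such that $h(x)^2\geq(1-k|x|/m)_+$ for all $x$ and all large $n$, and $\|h\|_+^2\leq(1+\delta)c/(2\theta)$. On $\{\rho_j=T\}$,
\[
\|\Pi_m\Sigma\|_2^2=\frac nm\int_0^T\!\!\int_0^T\Big(1-\frac{|\nu_s-\nu_r|}m\Big)_+\Sigma_r\Sigma_s\,\dd r\,\dd s
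\leq\frac{2\sqrt n}m\mathfrak B_n\leq(1+\delta)\|\Pi\Sigma\|_2^2+o_p(1).
\]
Lemma \ref{clock}, with $b^0=\Sigma$ and $b=1$, gives the convergence in [T] on $\{\rho_j=T\}$. Letting $j\to\infty$ completes the proof.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop:tail}}

Split $\{0,\dots,N\}$ into $O_p(\sqrt n)$ blocks of length $k$. The averages of $|e_p|$ over these blocks have bounded conditional means and conditional variances $O(1/k)$. By the Chebyshev inequality, their maximum is $O_p(1)$. Then \eqref{pieces} and \eqref{epstilde} give $\max_i|\widetilde Y_i|=O_p(1)$. So the jumps of the first term of the estimator are uniformly $O_p(1/k)$.

By \eqref{CLT}, the jumps of $\Err$ are uniformly $o_p(n^{-1/4})$. Hence $k^{-2}\max_{p\leq N}(\Delta_pY)^2=o_p(n^{-1/4})$, and $\max_{1\leq p\leq N}|e_p-e_{p-1}|=o_p(n^{3/8})$. Using disjoint pairs of indices, we get $nP(|z-z'|>n^{3/8})\to0$ for independent $z,z'$ with law $Q$. The symmetrization inequality gives the claim.\hfill$\Box$

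\subsection{Proofs of the results from Section \ref{discussion}}

Throughout, $m=\lceil c\sqrt n\rceil$.

\subsubsection{Proof of Proposition \ref{prop:koike}}

Let $d_p=(T_p-T_{p-1})\wedge n^{-\xi}$. With probability tending to one, $T_p\wedge T-T_{p-1}\wedge T\leq d_p$ for all $p$. Consider the sums of at most $m$ consecutive variables $d_p-E[d_p|\Fo_{T_{p-1}}]$ with $1\leq p\leq n^2$. By the Azuma inequality, they are uniformly $O_p(n^{-\xi}\sqrt{m\log n})=o_p(n^{-1/2})$. The exceptional indices and $d_0$ contribute $O_p(n^{\eta-\xi}+n^{-\xi})=o_p(n^{-1/2})$. Hence, uniformly in $u$,
\[
0\leq\Pi_m1(u)\leq\frac1m\sum_{p=\fl}^{\fl+m-1}G_{T_p}1_{\{0\leq p\leq N\}}+o_p(1),
\]
and $\Pi_m1$ vanishes outside $[-m/n,(N+1)/n]$. Since $G$ is c\`adl\`ag, the average on the right tends to $\Pi1$ in $L^2$ by bounded convergence. Lemma \ref{clock} gives [T].

The same use of the Azuma inequality allows us to replace moving averages of $1_{\{\tau^\alpha_{p+1}=\tau^\beta_{p+1}\}}$ by those of $\chi^{\alpha\beta}_{T_p}$. Both $\Upsilon$ and $\chi$ are continuous at $\vartheta(u)$ for almost every $u$, so [B3](ii) follows by bounded convergence.\hfill$\Box$

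\subsubsection{Proof of Proposition \ref{prop:ergodic}}

The ergodic theorem gives $N_t/n\to^p\int_0^t\lambda_s\dd s$, so $\Pi\lambda=1_{[0,A_T]}$. Put $\mathsf D_p=0$ for $p\leq0$. Then
\[
0\leq\Pi_m\lambda(u)\leq\bar{\mathsf D}(u)1_{\{\fl\leq N\}},\qquad\bar{\mathsf D}(u)=\frac1m\sum_{j=1}^m\mathsf D_{\fl+j}.
\]
By Lemma \ref{clock} with $b^0=\lambda$, [T] holds if $\bar{\mathsf D}\to^p1_{[0,\infty)}$ in $L^2$ on bounded intervals. In case (a) this follows from the mean square ergodic theorem. Under the tail condition in (b), truncation at $n^{3/4}$ leaves the first $O(n)$ variables unchanged with probability tending to one. The truncated variables have mean $1+o(1)$ and variance $o(\sqrt n)=o(m)$, which gives the same conclusion.

Conversely, [T] and \eqref{tight} imply $\max_{p\leq N}\mathsf D_p=o_p(n^{3/4})$. Choose $\delta>0$ with $P(A_T\leq\delta)<1/2$. For every $\varepsilon>0$ and large $n$, $P(\max_{p\leq\delta n}\mathsf D_p\leq\varepsilon n^{3/4})\geq1/2$. For i.i.d.\ variables this gives $\limsup_nnP(\mathsf D_1>\varepsilon n^{3/4})\leq\delta^{-1}\log2$. Therefore $\limsup_{x\to\infty}x^{4/3}P(\mathsf D_1>x)\leq\varepsilon^{4/3}\delta^{-1}\log2$, and we let $\varepsilon\to0$.\hfill$\Box$

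\subsubsection{Proof of Proposition \ref{prop:bias}}

Here $K(x)=(1+|x|)e^{-|x|}$, which is strictly decreasing in $|x|$. Let $B_x=(n/k)^{1/2}W_{kx/n}$, and let $\varsigma_j$ be the sign of $B_{j+1/2}-B_j$. Take a smooth non-zero function $\eta\geq0$ supported in $(1/2,1)$ with $|\eta'|\leq1/2$, and put
\[
\varphi(x)=x+\varsigma_j\eta(x-j)\quad(j\leq x\leq j+1),\qquad T_p=\frac kn\varphi^{-1}\Big(\frac pk\Big).
\]
The process $\varphi$ is adapted to $B$, fixes the integers, and satisfies $1/2\leq\varphi'\leq3/2$. So the $T_p$ are stopping times with the stated bounds, and Propositions \ref{reduction} and \ref{noise} apply.

Let $\mathfrak c(x)$ be $\int_0^xK(z-\varphi(y))\dd B_y$ evaluated at $z=\varphi(x)$. We have $\nu_s=\lceil k\varphi(ns/k)\rceil$, and for each $x$ the variable $\varphi(x)$ takes at most two values. The It\^o isometry, applied to each value, gives
\[
\sup_sE\big[|(n/k)^{1/2}C^K_s-\mathfrak c(ns/k)|^2\big]=O(k^{-2}).
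\]
Extend $B$ to a two-sided Wiener process, and let the integral defining $\mathfrak c(x)$ start at $-\infty$. The change is exponentially small in $L^2$ as $x\to\infty$. The pairs $(\int_j^{j+1}\mathfrak c,\int_j^{j+1}\mathfrak c^2)$ then form a stationary ergodic sequence whose law does not depend on $n$. Denote its mean by $(\mu_1,\mu_2)$. It follows that
\[
n^{1/4}\int_0^tC^K_s\dd s\to^p\sqrt\theta\mu_1t,\qquad\sqrt n\int_0^t(C^K_s)^2\dd s\to^p\theta\mu_2t.
\]
Apply Jacod's theorem to $n^{1/4}L-\sqrt\theta\mu_1W$. Together with Propositions \ref{reduction} and \ref{noise}, this gives the asserted convergence with $b=2\sqrt\theta\mu_1$.

It remains to find the sign of $\mu_1$. We have $E[\mathfrak c(x)]=0$ for $0\leq x\leq1/2$. For $1/2<x\leq1$, the part of the integral over $y<0$ is centered because $\varsigma_0$ is independent of the past. The part over $y>1/2$ is centered because $\varsigma_0$ is then known. Finally, $E[\varsigma_0\int_0^{1/2}f\dd B]=2\pi^{-1/2}\int_0^{1/2}f$ for deterministic $f$. Therefore
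\[
\mu_1=\frac1{\sqrt\pi}\int_{1/2}^1\int_0^{1/2}\big\{K(x-y+\eta(x))-K(x-y-\eta(x))\big\}\dd y\,\dd x,
\]
which is negative.\hfill$\Box$

\subsubsection{Proof of Proposition \ref{prop:thin}}

Given $p$, let $p_0\leq p$ be the last index for which $T'_{p_0}$ is the first original time not smaller than $Bp_0/n$. The index $0$ has this property. Write $T'_{p_0}=T_i$. Then $T_{i-1}\leq Bp_0/n$, and $T'_{p_0},\dots,T'_p$ are consecutive original times. Hence
\[
\frac{Bp}n\wedge T\leq T'_p\wedge T\leq T_{i-1}\wedge T+\frac{B(p-p_0+1)}n+\delta_n\leq\frac{B(p+1)}n+\delta_n.
\]
So $\sup_{p\geq0}|T'_p\wedge T-(Bp/n)\wedge T|=o_p(n^{-1/2})$. Together with $T'_p\geq Bp/n$, this gives [B3](i) and [T] with $G=B$.\hfill$\Box$

{\small
\begin{thebibliography}{99}

\bibitem[Barndorff-Nielsen et~al.(2008)]{BNHLS2008}
Barndorff-Nielsen, O.~E., Hansen, P.~R., Lunde, A. and Shephard, N. (2008). Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. \emph{Econometrica} \textbf{76}, 1481--1536.

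\bibitem[Bibinger and Mykland(2014)]{BM2014}
Bibinger, M. and Mykland, P.~A. (2014). Inference for multi-dimensional high-frequency data: Equivalence of methods, central limit theorems, and an application to conditional independence testing. arXiv:1301.2074.

\bibitem[Christensen et~al.(2010)]{CKP2010}
Christensen, K., Kinnebrock, S. and Podolskij, M. (2010). Pre-averaging estimators of the ex-post covariance matrix in noisy diffusion models with non-synchronous data. \emph{J. Econometrics} \textbf{159}, 116--133.

\bibitem[Fukasawa(2010)]{Fu2010}
Fukasawa, M. (2010). Realized volatility with stochastic sampling. \emph{Stochastic Process. Appl.} \textbf{120}, 829--852.

\bibitem[Fukasawa(2011)]{Fu2011}
Fukasawa, M. (2011). Discretization error of stochastic integrals. \emph{Ann. Appl. Probab.} \textbf{21}, 1436--1465.

\bibitem[Hayashi et~al.(2011)]{HJY2011}
Hayashi, T., Jacod, J. and Yoshida, N. (2011). Irregular sampling and central limit theorems for power variations: The continuous case. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{47}, 1197--1218.

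\bibitem[Jacod et~al.(2009)]{JLMPV2009}
Jacod, J., Li, Y., Mykland, P.~A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: The pre-averaging approach. \emph{Stochastic Process. Appl.} \textbf{119}, 2249--2276.

\bibitem[Jacod et~al.(2019)]{JLZ2019}
Jacod, J., Li, Y. and Zheng, X. (2019). Estimating the integrated volatility with tick observations. \emph{J. Econometrics} \textbf{208}, 80--100.

\bibitem[Jacod and Shiryaev(2003)]{JS}
Jacod, J. and Shiryaev, A.~N. (2003). \emph{Limit theorems for stochastic processes}. Springer, 2nd edn.

\bibitem[Koike(2016)]{Koike2016}
Koike, Y. (2016). Quadratic covariation estimation of an irregularly observed semimartingale with jumps and noise. \emph{Bernoulli} \textbf{22}, 1894--1936.

\bibitem[Koike(2017)]{Koike2017}
Koike, Y. (2017). Time endogeneity and an optimal weight function in pre-averaging covariance estimation. \emph{Stat. Inference Stoch. Process.} \textbf{20}, 15--56. arXiv:1403.7889.

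\bibitem[Li et~al.(2014)]{LMRZZ2014}
Li, Y., Mykland, P.~A., Renault, E., Zhang, L. and Zheng, X. (2014). Realized volatility when sampling times are possibly endogenous. \emph{Econometric Theory} \textbf{30}, 580--605.

\bibitem[Li et~al.(2013)]{LZZ2013}
Li, Y., Zhang, Z. and Zheng, X. (2013). Volatility inference in the presence of both endogenous time and microstructure noise. \emph{Stochastic Process. Appl.} \textbf{123}, 2696--2727.

\bibitem[Mykland and Zhang(2006)]{MZ2006}
Mykland, P.~A. and Zhang, L. (2006). ANOVA for diffusions and It\^o processes. \emph{Ann. Statist.} \textbf{34}, 1931--1963.

\bibitem[Zhang(2006)]{Z2006}
Zhang, L. (2006). Efficient estimation of stochastic volatility using noisy observations: a multi-scale approach. \emph{Bernoulli} \textbf{12}, 1019--1043.

\end{thebibliography}
}

\end{document}
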